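\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informal}{Informal version of Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IN}{I^{\N}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\ww}{\mathtt{w}}
\newcommand{\iin}[1]{\ii|_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\underline{\alpha}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\ot}{\overline{\vartheta}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
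\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof that self-affine sets have fibered tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of K\"aenm\"aki, Koivusalo, and Rossi on tangent sets of planar self-affine sets. Assuming strong separation, a projection condition, and distinct Lyapunov exponents, we show that every tangent set at a generic point is a rotated copy of $(\R\times C)\cap B(0,1)$ with $C$ closed and porous. In particular, the second alternative in the original statement, a segment that may end inside the ball, can be dropped. The porosity constant is explicit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A tangent of a set records what remains visible when the set is magnified indefinitely around one of its points. Such limits are central to the work of Preiss \cite{Preiss} on rectifiability and to Furstenberg's ergodic approach to fractals \cite{Furstenberg}, and they have been used to compute dimensions of self-affine carpets; see Mackay \cite{Mackay}. For a self-affine set they can look very different from the set itself. The small pieces of the set are long and thin, so a totally disconnected set may have tangents made of line segments.

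Bandt and K\"aenm\"aki \cite{BK} proved that this happens at generic points of certain carpets whose maps all contract more strongly in the vertical direction. K\"aenm\"aki, Koivusalo, and Rossi \cite{KKR} extended the result to general linear parts. They showed that a tangent at a generic point is, up to a rotation, either the product of a line and a closed porous set, or a segment containing a radius of the unit ball. Later B\'ar\'any, K\"aenm\"aki, and Rossi \cite{BKR} proved, under a projection condition implying that of \cite{KKR}, that generic points all have the same collection of tangents. Their description retains both alternatives.

The purpose of this note is to give a simpler proof of the theorem in \cite{KKR}. It uses only the Borel--Cantelli lemma and the existence of Lyapunov exponents, which is already needed for the statement. It also shows that the first alternative always holds.

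The setting is the following. An {\bf affine iterated function system} consists of $m\ge2$ maps $f_i(x)=A_ix+b_i$ of $\R^2$, where each $A_i$ is invertible and $\|A_i\|<1$. Its {\bf self-affine set} is the unique non-empty compact set $E$ with $E=\bigcup_{i=1}^m f_i(E)$. The {\bf strong separation condition} asks that the sets $f_i(E)$ be pairwise disjoint. In that case the {\bf canonical projection}
\[
  \pi\colon\{1,\ldots,m\}^\N\to E,\qquad \pi(i_1,i_2,\ldots)=\lim_{n\to\infty}f_{i_1}\circ\cdots\circ f_{i_n}(0),
\]
is a homeomorphism. Generic points are chosen according to the {\bf Bernoulli measure} $\nu_p=p^{\N}$, where $p=(p_1,\ldots,p_m)$ is a probability vector with positive entries, and we transfer $\nu_p$ to $E$ by $\pi$. Closed balls are written $B(x,r)$.

\begin{informal}
Let $E$ be a self-affine set for which
\begin{itemize}
\item[(1)] the strong separation condition holds,
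\item[(2)] small pieces around a generic point project onto segments in their long direction,
\item[(3)] the two Lyapunov exponents differ.
\end{itemize}
Then $\nu_p$-almost every $x\in E$ admits a rotation $\OO$ such that each tangent set at $x$ equals $\OO((\R\times C)\cap B(0,1))$ for some closed porous set $C$.
\end{informal}

As in \cite{BK,KKR}, the key is to show by a Borel--Cantelli argument that the ends of the thin pieces stay out of view. That idea is due to Bandt and K\"aenm\"aki. The simplification comes from three changes. First, we match the construction level to the scale through the smaller singular value, which removes the case analysis behind the two alternatives. Second, we undo the first $n$ maps, after which a visible end means that a random point falls close to a line independent of it. This replaces the Egorov sets, approximating rectangles, and forbidden words of \cite{KKR}. Third, we read the porosity of $C$ from a single slice of $E$. The proof in \cite{KKR} instead invokes Xi's theorem on the porosity of self-affine sets \cite{Xi} and a result of Chen and Rossi on tangents of porous sets \cite{ChenRossi}.

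\section{Preliminaries}\label{sec:preliminaries}

From now on the maps $f_1,\ldots,f_m$ and the vector $p$ are fixed, and the strong separation condition is in force. We fix $\delta>0$ with $\dist(f_i(E),f_j(E))\ge\delta$ for $i\ne j$, and put $\underline p=\min_ip_i>0$.

\subsection{Symbolic space}
Let $I=\{1,\ldots,m\}$, and let $I^*=\bigcup_{n\ge0}I^n$ be the set of finite words. For $\ii\in\IN$, the word formed by its first $n$ letters is $\iin{n}$, and $\sigma^n\ii$ is what remains when they are deleted. Under $\nu_p$ these two are independent, and $\sigma^n\ii$ has law $\nu_p$. For $\ww=w_1\cdots w_n$ we write $f_\ww=f_{w_1}\circ\cdots\circ f_{w_n}$ and $A_\ww=A_{w_1}\cdots A_{w_n}$, and we call $E_\ww=f_\ww(E)$ a {\bf construction cylinder} of level $n$. Thus $\pi(\ii)=f_{\iin{n}}(\pi(\sigma^n\ii))$.

\subsection{Orientation of construction cylinders}\label{sec:orientation}
Let $\alpha_1(\ww)\ge\alpha_2(\ww)$ be the singular values of $A_\ww$. With $\la=\min_i\alpha_2(i)>0$ and $\ua=\max_i\alpha_1(i)<1$, we have
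\begin{equation}\label{eq:step}
  \la\,\alpha_k(\ww)\le\alpha_k(\ww i)\le\ua\,\alpha_k(\ww),\qquad i\in I,\quad k\in\{1,2\}.
\end{equation}
The singular value decomposition gives orthonormal bases $(\eta_1(\ww),\eta_2(\ww))$ and $(\vartheta_1(\ww),\vartheta_2(\ww))$ with $A_\ww\eta_k(\ww)=\alpha_k(\ww)\vartheta_k(\ww)$. Hence
\begin{equation}\label{eq:svd}
  \vartheta_k(\ww)\cdot A_\ww y=\alpha_k(\ww)\,\eta_k(\ww)\cdot y,\qquad y\in\R^2.
\end{equation}
We fix the signs, by induction on the length of the word, so that $\vartheta_1(\ww i)\cdot\vartheta_1(\ww)\ge0$ and the basis $(\vartheta_1(\ww),\vartheta_2(\ww))$ is positively oriented.

The {\bf Lyapunov exponents} $\lambda_k=-\lim_{n\to\infty}\frac1n\log\alpha_k(\iin{n})$ exist and are constant $\nu_p$-almost everywhere \cite{FK}. If $\lambda_1<\lambda_2$, then $\alpha_1(\iin{n})/\alpha_2(\iin{n})$ grows exponentially for almost every $\ii$. The following lemma provides the direction appearing in the theorem. It is \cite[Lemma 2.1]{KKR}, and its proof is the standard one from Oseledets' theorem; see \cite{Ruelle}.

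\begin{lemma}\label{lem:direction}
If $\lambda_1<\lambda_2$, then the limits $\ot_k(\ii)=\lim_{n\to\infty}\vartheta_k(\iin{n})$, $k\in\{1,2\}$, exist for $\nu_p$-almost every $\ii$.
\end{lemma}

\begin{proof}
Write $\iin{n}=\ww$ and $\iin{n+1}=\ww i$, and let $\theta_n$ be the angle between $\vartheta_1(\ww)$ and $\vartheta_1(\ww i)$. By \eqref{eq:svd},
\[
  \alpha_1(\ww i)\sin\theta_n=|\vartheta_2(\ww)\cdot A_\ww A_i\eta_1(\ww i)|\le\alpha_2(\ww).
\]
The angle is not obtuse, so $\theta_n\le2\sin\theta_n\le2\la^{-1}\alpha_2(\iin{n})/\alpha_1(\iin{n})$. This is almost surely summable.
\end{proof}

\subsection{Zooming and slices}\label{sec:zooming}
For $x\in E$ and $t>0$, let $\ZZ_{x,t}(y)=(y-x)/t$ and $N_{x,t}=\ZZ_{x,t}(E)\cap B(0,1)$. A {\bf tangent set} of $E$ at $x$ is a compact set which is the limit of $N_{x,t_k}$ in the Hausdorff metric for some sequence $t_k\downarrow0$.

For $x=\pi(\ii)$ and $0<t<\delta$, let $n=n(\ii,t)$ be the largest integer with $t<\delta\alpha_2(\iin{n})$. Then $n\to\infty$ as $t\downarrow0$, and
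\begin{equation}\label{eq:level}
  \delta\la\,\alpha_2(\iin{n})\le t<\delta\alpha_2(\iin{n}),\qquad E\cap B(x,t)\subset E_{\iin{n}}.
\end{equation}
The inequalities follow from \eqref{eq:step}. For the inclusion, let $y\in E\setminus E_{\iin{n}}$. The longest common prefix of the addresses of $x$ and $y$ is $\iin{l}$ for some $l<n$, so $|x-y|\ge\delta\alpha_2(\iin{l})>t$.

We call $C\subset\R$ {\bf $\kappa$-porous} if every compact interval $J$ of length $|J|>0$ contains an open interval of length $\kappa|J|$ disjoint from $C$. Such a set is porous in the usual uniform sense: every ball of radius $r$ in $\R$ contains a ball of radius $\kappa r/2$ missing $C$. The next lemma says that all slices of $E$ have this property. A related use of strong separation, to bound the dimension of slices, appears in \cite{BKY}.

\begin{lemma}\label{lem:slice}
Let $\kappa=\delta/(3\diam E)$. Every closed line segment $J\subset\R^2$ contains an open segment of length $\kappa|J|$ disjoint from $E$.
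\end{lemma}

\begin{proof}
Let $J_0$ be the convex hull of $J\cap E$. If $J_0$ is empty or $|J_0|\le|J|/3$, then $J\setminus J_0$ contains an open segment of length $|J|/3\ge\kappa|J|$. Otherwise, let $\ww$ be the longest word with $J_0\cap E\subset E_\ww$, and put $J_1=f_\ww^{-1}(J_0)$. Then $f_\ww(J_1\cap E)=J_0\cap E$. In particular the endpoints of $J_1$ lie in $E$, so $|J_1|\le\diam E$.

By the maximality of $\ww$, the set $J_1\cap E$ contains points from different first level cylinders. A closest such pair is at least $\delta$ apart and has no point of $E$ between them. Since $f_\ww$ preserves ratios of lengths along a line, it maps this gap to a gap of $J_0\cap E$ of length at least $\delta|J_0|/\diam E\ge\kappa|J|$.
\end{proof}

\subsection{Idea of the proof}\label{sec:strategy}
Look at $E$ in $B(x,t)$ and let $n=n(\ii,t)$. By \eqref{eq:level}, everything in view belongs to the cylinders $E_{\iin{n}\jj}$, $\jj\in I^K$, whose thickness is of order $\ua^Kt$ at most. Lemmas \ref{lem:strip} and \ref{lem:ends} show that, for generic $x$ and small $t$, the ends of these cylinders are much farther than $t$ from $x$. A cylinder that meets the ball therefore runs all the way across it, and by the projection condition it has a point above every position on the way. This is Lemma \ref{lem:crossing}. It gives the product structure and shows that $C$ is approximated by slices of $E$, which are porous by Lemma \ref{lem:slice}.

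\section{Main result}\label{sec:main}

Here is the precise statement.

\begin{theorem}\label{main}
Let $E$ be the self-affine set of $\{f_1,\ldots,f_m\}$ and let $p$ be a positive probability vector. Assume that
\begin{enumerate}
\item\label{as:separation} $\dist(f_i(E),f_j(E))\ge\delta>0$ whenever $i\ne j$,
\item\label{as:projection} for $\nu_p$-almost every $\ii\in\IN$ there is $n_0$ such that the orthogonal projection of $E_{\iin{n}\jj}$ onto the line spanned by $\ot_1(\ii)$ is a line segment whenever $n\ge n_0$ and $\jj\in I^*$,
\item\label{as:lyapunov} $\lambda_1<\lambda_2$.
\end{enumerate}
Then, for $\nu_p$-almost every $\ii$, every tangent set of $E$ at $\pi(\ii)$ has the form
\[
  \OO((\R\times C)\cap B(0,1)),
\]
where $\OO$ is the rotation sending $(1,0)$ to $\ot_1(\ii)$, and $C\subset[-1,1]$ is closed and $\kappa$-porous with $\kappa=\delta/(3\diam E)$.
\end{theorem}

\begin{remark}\label{rem:compare}
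These are the hypotheses of \cite[Theorem 3.1]{KKR}. The conclusion there also permits tangents $\OO((\ell\times\{0\})\cap B(0,1))$, where $\ell$ is an interval containing $[-1,0]$ or $[0,1]$, so Theorem \ref{main} implies it. As in \cite{KKR}, a single point does not count as a line segment. The positivity of $p$ is tacit in \cite{KKR}, where it is used in the proof of Lemma 3.6. Example \ref{ex:positive} shows that neither statement holds without it.
\end{remark}

\begin{remark}\label{rem:noline}
As noted in \cite[Remark 3.4]{KKR}, the set $E$ does not lie on a line. Indeed, $E$ is totally disconnected by \eqref{as:separation}, and an orthogonal projection restricted to a line is either constant or a homeomorphism onto its image. If $E$ lay on a line, no cylinder could project onto a segment, contrary to \eqref{as:projection}.
\end{remark}

The assumptions of Theorem \ref{main} stand for the rest of this section. The first lemma says that thin strips have small measure. Estimates of this kind are well known; see \cite[\S4]{BHZ} for self-similar measures. The reason behind it, that every line misses a cylinder of a fixed level, is also used in \cite[Lemma 3.6]{KKR}.

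\begin{lemma}\label{lem:strip}
There are $\beta,\gamma\in(0,1)$ such that
\[
  \nu_p(\{\ii:\dist(\pi(\ii),L)\le\beta^k\})\le\gamma^k
\]
for every line $L\subset\R^2$ and every integer $k\ge0$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:noline}, three points of $E$ span a triangle. Take $\rho>0$ with $2\rho$ smaller than its inradius, so that no line passes within $2\rho$ of all three points. Take $q\ge1$ such that all level $q$ cylinders have diameter at most $\rho$. Then every line $L$ is at distance greater than $\rho$ from some cylinder $E_{\ww(L)}$ of level $q$.

Put $\beta=\min\{\rho,\la^q\}$ and $\gamma=1-\underline p^q$. We use induction on $k$, the case $k=0$ being trivial. If $k\ge1$ and $\dist(\pi(\ii),L)\le\beta^k$, then
\[
  \iin{q}\ne\ww(L)\qquad\text{and}\qquad\dist(\pi(\sigma^q\ii),f_{\iin{q}}^{-1}(L))\le\la^{-q}\beta^k\le\beta^{k-1}.
\]
The first event has probability at most $\gamma$. Given $\iin{q}$, the second has probability at most $\gamma^{k-1}$ by independence and the induction hypothesis.
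\end{proof}

We locate the two {\bf ends} of the cylinder $E_{\iin{n}\jj}$, relative to $\pi(\ii)$, by the numbers
\[
  e_n^-(\ii,\jj)=\min_{y\in E_{\iin{n}\jj}}\vartheta_1(\iin{n})\cdot(y-\pi(\ii)),\qquad
  e_n^+(\ii,\jj)=\max_{y\in E_{\iin{n}\jj}}\vartheta_1(\iin{n})\cdot(y-\pi(\ii)).
\]

\begin{lemma}\label{lem:ends}
For $\nu_p$-almost every $\ii$, we have $|e_n^\pm(\ii,\jj)|/\alpha_2(\iin{n})\to\infty$ as $n\to\infty$, for both signs and every $\jj\in I^*$.
\end{lemma}

\begin{proof}
As $I^*$ is countable, we may fix $\jj$. We treat $e_n^+$; for $e_n^-$, replace the maximum below by a minimum. For $\ww\in I^*$ consider the line
\[
  L_\ww=\{z\in\R^2:\eta_1(\ww)\cdot z=\max_{y\in E_\jj}\eta_1(\ww)\cdot y\}.
\]
Since $f_{\iin{n}}$ maps $E_\jj$ to $E_{\iin{n}\jj}$ and $\pi(\sigma^n\ii)$ to $\pi(\ii)$, the identity \eqref{eq:svd} gives
\[
  |e_n^+(\ii,\jj)|=\alpha_1(\iin{n})\dist(\pi(\sigma^n\ii),L_{\iin{n}}).
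\]
The line $L_{\iin{n}}$ is independent of $\sigma^n\ii$. By Lemma \ref{lem:strip}, the probability that this distance is at most $\beta^{\lfloor\sqrt n\rfloor}$ is therefore at most $\gamma^{\lfloor\sqrt n\rfloor}$, which is summable in $n$. By the Borel--Cantelli lemma, almost surely
\[
  \frac{|e_n^+(\ii,\jj)|}{\alpha_2(\iin{n})}\ge\beta^{\sqrt n}\,\frac{\alpha_1(\iin{n})}{\alpha_2(\iin{n})}
\]
for all large $n$. The right-hand side tends to infinity by \eqref{as:lyapunov}.
\end{proof}

The rest of the argument is deterministic. Fix $\ii$ in the set of full measure on which assumption \eqref{as:projection} and the conclusions of Lemmas \ref{lem:direction} and \ref{lem:ends} hold, and abbreviate
\[
  x=\pi(\ii),\qquad u=\ot_1(\ii),\qquad v=\ot_2(\ii),\qquad u_n=\vartheta_1(\iin{n}),\qquad v_n=\vartheta_2(\iin{n}).
\]

\begin{lemma}\label{lem:crossing}
Let $0<\eps<1$. If $t>0$ is small enough, then for all $y\in N_{x,t}$ and $s\in[-1,1]$ there is $z\in\ZZ_{x,t}(E)$ with $u\cdot z=s$ and $|v\cdot(z-y)|\le\eps$.
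\end{lemma}

\begin{proof}
Choose $K$ with $\ua^K\diam E\le\delta\la\eps/4$. If $t$ is small enough, then $n=n(\ii,t)$ satisfies
\begin{itemize}
\item[(a)] $n\ge n_0$,
\item[(b)] $u\cdot u_n=v\cdot v_n\ge\frac12$ and $|u\cdot v_n|\le\eps/8$,
\item[(c)] $|e_n^\pm(\ii,\jj)|\ge3\delta\alpha_2(\iin{n})>3t$ for both signs and all $\jj\in I^K$.
\end{itemize}
Here (b) comes from Lemma \ref{lem:direction}, and (c) from Lemma \ref{lem:ends} and \eqref{eq:level}.

By \eqref{eq:level}, the point $y$ belongs to $P=\ZZ_{x,t}(E_{\iin{n}\jj})$ for some $\jj\in I^K$. This set is thin: by \eqref{eq:svd} and \eqref{eq:level}, every $z\in P$ satisfies
\begin{equation}\label{eq:thin}
  |v_n\cdot(z-y)|\le\frac{\alpha_2(\iin{n})\diam E_\jj}{t}\le\frac{\ua^K\diam E}{\delta\la}\le\frac\eps4,
\end{equation}
and in particular $|v_n\cdot z|\le2$. It is also long. By (c), the minimum and the maximum of $u_n\cdot z$ over $P$ both exceed $3$ in absolute value, while $u_n\cdot y\in[-1,1]$ lies between them. Hence there are $z^-,z^+\in P$ with $u_n\cdot z^-<-3$ and $u_n\cdot z^+>3$. By (b),
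\[
  u\cdot z^+=(u\cdot u_n)(u_n\cdot z^+)+(u\cdot v_n)(v_n\cdot z^+)\ge\tfrac32-\tfrac14>1,
\]
and likewise $u\cdot z^-<-1$.

By (a) and assumption \eqref{as:projection}, the set $\{u\cdot z:z\in P\}$ is an interval, so $u\cdot z=s$ for some $z\in P$. Then $|u\cdot(z-y)|\le2$. Expanding $v_n$ in the basis $(u,v)$ and using (b) and \eqref{eq:thin}, we obtain
\[
  \tfrac12|v\cdot(z-y)|\le|v_n\cdot(z-y)|+|v_n\cdot u|\,|u\cdot(z-y)|\le\tfrac\eps4+\tfrac\eps4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T=\lim_{k\to\infty}N_{x,t_k}$ be a tangent set at $x$, and let $C=\{v\cdot y:y\in T\}$. This is a compact subset of $[-1,1]$. Since $\OO(s,c)=su+cv$, we have $T\subset\OO((\R\times C)\cap B(0,1))$.

Let $c\in C$ and $s\in[-1,1]$. Choose $y\in T$ with $v\cdot y=c$, and $y_k\in N_{x,t_k}$ converging to $y$. Lemma \ref{lem:crossing}, applied to the points $y_k$, gives numbers $c_k$, defined for large $k$, with
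\begin{equation}\label{eq:approx}
  su+c_kv\in\ZZ_{x,t_k}(E)\qquad\text{and}\qquad c_k\to c.
\end{equation}
If $s^2+c^2<1$, then these points eventually lie in $B(0,1)$, and so $su+cv\in T$. As $T$ is closed, it contains the whole chord $(\R u+cv)\cap B(0,1)$ when $|c|<1$. When $|c|=1$, the chord is the single point $y\in T$. Thus $T=\OO((\R\times C)\cap B(0,1))$.

To see that $C$ is $\kappa$-porous, let $J\subset\R$ be a compact interval of positive length. Lemma \ref{lem:slice}, applied to the segment $x+t_kJv$, gives an open interval $J_k\subset J$ of length $\kappa|J|$ such that $J_kv$ misses $\ZZ_{x,t_k}(E)$. Along a subsequence, the endpoints of $J_k$ converge to those of an open interval $J_\infty\subset J$ of the same length. If some $c\in C$ belonged to $J_\infty$, then \eqref{eq:approx} with $s=0$ would give $c_k\in J_k$ and $c_kv\in\ZZ_{x,t_k}(E)$ for large $k$ in the subsequence, a contradiction. Hence $J_\infty\cap C=\emptyset$.
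\end{proof}

\section{Discussion}\label{sec:discussion}

We close with two by-products of the proof and an example concerning the probability vector.

\begin{remark}\label{rem:slices}
The set $C$ is determined by one slice of $E$. Let $S=\{h\in\R:x+hv\in E\}$. Then a number $c\in(-1,1)$ belongs to $C$ if and only if $\dist(c,S/t_k)\to0$. One implication is \eqref{eq:approx} with $s=0$, and the other is immediate from the definition of $T$. For their carpets, Bandt and K\"aenm\"aki obtained this description in \cite[\S3]{BK}.

Theorem \ref{main} also shows that the product structure in \cite[Proposition 4.1]{KKR} holds without the line condition assumed there. A tangent at a generic point can still be a segment, but then it is a full diameter of the ball, corresponding to $C=\{0\}$.
\end{remark}

\begin{remark}\label{rem:measures}
Independence is not essential. Write $[\ww]$ for the set of infinite words beginning with $\ww$, fix $0<a<1$, and consider the Borel probability measures $\nu$ on $\IN$ with $\nu([\ww i])\ge a\nu([\ww])$ for all $\ww\in I^*$ and $i\in I$. For such $\nu$, the conditional law of $\sigma^n\ii$ given $\iin{n}$ belongs to the same class. The induction in Lemma \ref{lem:strip} therefore works for the whole class at once, with $a$ in place of $\underline p$, and Lemma \ref{lem:ends} follows by conditioning on $\iin{n}$. So Theorem \ref{main} holds for every such $\nu$, with \eqref{as:lyapunov} replaced by the requirement that $\liminf_{n\to\infty}\frac1n\log(\alpha_1(\iin{n})/\alpha_2(\iin{n}))>0$ almost everywhere.
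\end{remark}

\begin{example}\label{ex:positive}
Let $f_i(x)=\diag(\frac12,\frac15)x+b_i$, where $b_1=(0,0)$, $b_2=(0,\frac25)$, and $b_3=(\frac12,\frac45)$. The images of $[0,1]^2$ are disjoint subsets of $[0,1]^2$, and every cylinder projects onto a segment of the horizontal axis. For $p=(1,0,0)$, the measure is concentrated at the origin, $\lambda_1=\log2<\log5=\lambda_2$, and $\ot_1$ is horizontal. Thus \eqref{as:separation}--\eqref{as:lyapunov} hold.

However, $(0,2\cdot5^{-n-1})=f_1^n(f_2(0))\in E$ for all $n$. Any tangent set at the origin along a subsequence of $t_n=5^{-n}$ therefore contains $(0,0)$ and $(0,\frac25)$ and lies in the closed right half-plane. It is neither of the form $(\R\times C)\cap B(0,1)$ nor a horizontal segment. So the positivity of $p$ cannot be omitted.
\end{example}

\end{document}
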